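\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\Lb{\overline{L}}
\def\Gal{\operatorname{Gal}}
\def\Aut{\operatorname{Aut}}
\def\diam{\operatorname{diam}}
\def\Mah{\operatorname{M}}

\title[Finiteness of algebraic correspondences]{Deciding the finiteness of algebraic correspondences in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finitely many subfields of finite index in a finitely generated field of
characteristic zero meet in finite index exactly when a certain graph, the
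\emph{orbit}, is finite. Exploring this graph recognizes the finite case, but
gives no way to stop in the infinite one.

We give an algorithm that decides the question in every transcendence degree
and computes the intersection when its index is finite. It rests on a computable
polynomial bound for the growth of a finite orbit. The proof uses the
classification of finite simple groups and a zero-free half-plane for Dedekind
zeta functions, a weak form of the generalized Riemann hypothesis whose proof
has recently been announced. Neither is needed to decide whether the orbit is
finite with solvable Galois group.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a finitely generated field of characteristic zero, and let
$L_1,\dots,L_s$ be subfields of finite index. We study the problem of deciding
whether
\[
  F=L_1\cap\dots\cap L_s
\]
has finite index in $L$. Geometrically, one is given generically finite
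rational maps $X\dashrightarrow X_i$, and one asks whether their fibres
generate a finite equivalence relation. The question arises in the
decomposition of rational functions, in the separation of variables, in the
dynamics of correspondences and in the enumeration of lattice walks.

\medskip
\noindent\textbf{Fields of one variable.}
Fried \cite{Fried} characterized the finite case by Galois theory, and
Krishnamoorthy \cite{Krish} and Bella\"iche \cite{Bell} studied the dynamics of
the infinite case. For polynomials there are effective answers
\cite{BWZ,BKP}. For rational functions, Pakovich \cite{Pak} describes the
intersection problem as largely open. The procedure of Buchacher \cite{Buch}
need not terminate when the intersection is trivial, and the test of Piene and
Shapiro \cite{PS} concerns orbits of a prescribed size.

\medskip
\noindent\textbf{Fields of several variables.}
Bostan, Bousquet-M\'elou and Melczer \cite{BBM} attach an orbit to a model of
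walks in $\mathbb{N}^n$ with step polynomial $S$. Its finiteness is our problem
for $L=\Q(x_1,\dots,x_n)$ and $L_i=\Q(S,x_j:j\ne i)$, and they compute it by a
semi-algorithm. For $n=2$, Bonnet and Hardouin \cite{BH} showed that a group of
field automorphisms acts transitively on it. We use this property in general.
We know of no published decision procedure, even in transcendence degree one.

\medskip
\noindent\textbf{Content of the paper.}
We need one statement from analytic number theory.
\begin{itemize}
\item[(Z)] \emph{There is $\eta>0$ such that no Dedekind zeta function vanishes
in the half-plane $\operatorname{Re}z>1-\eta$.}
\end{itemize}
It follows from the generalized Riemann hypothesis. After the work \cite{OAI}
on Dirichlet $L$-functions, unconditional proofs were announced in a preprint
contributed by Cureton and Thorner, with $\eta=1/6000$ (see the account in
\cite{FSW}), and by Liu \cite{Liu}. These preprints are recent and we have not
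checked them, so we keep (Z) as an explicit hypothesis. It is used once, in
Section~\ref{ssec:prime}.

\begin{thm}\label{thm:main}
Assume \textup{(Z)}. There is an algorithm which, given $L,L_1,\dots,L_s$,
decides whether $[L:F]$ is finite, and if so computes generators of $F$.
\end{thm}

\begin{thm}\label{thm:solv}
Without any hypothesis, there is an algorithm which decides whether $L|F$ is a
finite extension with solvable Galois closure.
\end{thm}

Theorem~\ref{thm:main} covers the orbits of \cite{BBM} in all dimensions. Its
proof also applies to the equivalence relation generated by finitely many
generically finite self-correspondences of a variety (Remark~\ref{rem:corr}).
The main step is to show that a finite orbit has polynomial growth, with a
computable exponent. This has three parts.

\begin{itemize}
\item Along a finite orbit, heights grow polynomially with the distance
(Proposition~\ref{prop:height}). The proof uses Siu's inequality, as in Dang's
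work on degrees of iterates \cite{Dang}. For a single rational map of dynamical
degree one, polynomial degree growth was proved by Hu \cite{Hu}.

\item A ball of the orbit can therefore be counted modulo a small prime,
provided that Frobenius acts on it with small order
(Proposition~\ref{prop:count}). Reduction modulo $p$ and residue discs were used
for groups of automorphisms and of birational maps in \cite{BL,Corn,CX}. The
order of Frobenius is an extra difficulty, which comes from the maps being
multivalued.

\item The Galois group of a finite orbit over $L$ has computably bounded
exponent (Proposition~\ref{prop:exp}). We use Praeger's method of normal
quotients, as in \cite{PSV}. A large exponent can only come from a large product
of simple groups, and such a product would put too many vertices in a small
ball.
\end{itemize}

Section~\ref{sec:algo} describes the algorithm and reduces its correctness to
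the growth bound. Sections~\ref{sec:height}, \ref{sec:count} and
\ref{sec:exp} treat the three parts in turn. Appendix~\ref{app} contains an
estimate on finite groups needed in Section~\ref{sec:exp}.

The field $L$ is given as the fraction field of a finitely presented
$\Q$-algebra, and each $L_i$ by generators. We use freely that one can compute
and factor polynomials in finitely generated fields. We may assume that
$n=\operatorname{trdeg}_\Q L\ge1$, and we fix an integer
$d\ge\max(5,\sum_i[L:L_i])$ and a rational $\eta\le1/2$ as in (Z).

\section{The decision procedure, step by step}\label{sec:algo}

\subsection{The orbit and its group}

Fix an algebraic closure $\Lb$ of $L$.

\begin{defi}
Two distinct embeddings $v,w\colon L\to\Lb$ are \emph{adjacent} if they agree on
some $L_i$. The \emph{orbit} $\cO$ is the connected component of the inclusion
$o$ in this graph, and $B(r)$ is its ball of radius $r$ about $o$. We write $M$
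(resp.\ $M_r$) for the compositum of the fields $v(L)$ with $v\in\cO$ (resp.\
$v\in B(r)$).
\end{defi}

The orbit has valency at most $d$, and each ball is computable. Automorphisms of
$\Lb$ preserve adjacency. Those which send $o$ into $\cO$ therefore preserve
$\cO$ and $M$. We let $G$ be the group of their restrictions to $M$. It acts
faithfully on $\cO$. The following lemma is known for curves
\cite{Fried,Krish,BH}.

\begin{lem}\label{lem:orbit}
The group $G$ is transitive on $\cO$, and $M|L$ is Galois with group $U=G_o$.
The orbit is finite if and only if $[L:F]$ is finite. In that case $F=M^G$, and
generators of $F$ can be computed from $\cO$.
\end{lem}

\begin{proof}
Every embedding $L\to\Lb$ extends to an automorphism of $\Lb$, and
$\Gal(\Lb|L)$ preserves $M$. This proves the first sentence. Every vertex is the
identity on $F$. Hence $F\subset M^G$ and $|\cO|\le[L:F]$.

Suppose that $\cO$, and so $G$, is finite. Each element of $\Gal(\Lb|L_i)$
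sends $o$ into $B(1)$, so $M^G\subset L_i$. Thus $F=M^G$ has finite index.
Finally, let $a_1,\dots,a_m$ generate $L$, and let $F'\subset F$ be generated by
the coefficients of $\prod_{v\in\cO}\bigl(T-\sum_jZ_jv(a_j)\bigr)$. Every
$F'$-embedding of $L$ into $\Lb$ lies in $\cO$, so $F'=F$.
\end{proof}

\begin{exa}\label{exa:line}
Let $L=\Q(x)$ and $L_1=\Q(x^2)$. For $L_2=\Q(x^3)$, the orbit consists of the
maps $x\mapsto\zeta x$ with $\zeta^6=1$, and $F=\Q(x^6)$. For $L_2=\Q(x^2-x)$,
it consists of the maps $x\mapsto\pm x+j$ with $j\in\Z$, and is an infinite
line.
\end{exa}

\subsection{Two certificates for an infinite orbit}

The first certificate is a ball that is too large. The next theorem is proved
in Section~\ref{ssec:end}.

\begin{thm}\label{thm:growth}
Assume \textup{(Z)}. From the input one can compute an integer $\kappa_0$ such
that, if $\cO$ is finite, then $|B(r)|\le(2r)^{\kappa_0}$ for all $r\ge1$. If
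$G$ is finite and solvable, this holds without \textup{(Z)}.
\end{thm}

The line in Example~\ref{exa:line} shows that a second certificate is needed. It
is an automorphism of infinite order. For a power $Q$ of a prime $p$, let $\Z_Q$
be the unramified extension of $\Z_p$ with residue field $\F_Q$. We use a
familiar form of Minkowski's lemma (compare \cite{BL,CX}).

\begin{lem}\label{lem:mink}
If $p$ is odd, a finite group of $\Z_Q$-automorphisms of
$\Z_Q[[t_1,\dots,t_n]]$ has order at most $Q^{n^2+n}$.
\end{lem}

\begin{proof}
Put $t=p\tau$. The group then acts faithfully on the $p$-adic completion of
$\Z_Q[\tau]$, by substitutions which are affine modulo $p$. A nontrivial element
that is trivial modulo $p$ is a linear operator $1+p^j\psi$ with $j\ge1$ and
$\psi\not\equiv0\bmod p$. By the binomial formula it cannot have prime order. So
the group embeds in the affine group of $\F_Q^n$.
\end{proof}

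\begin{lem}\label{lem:order}
One can decide whether an automorphism $\sigma$ of a finitely generated subfield
$E\subset\Lb$ has finite order.
\end{lem}

\begin{proof}
Compute a smooth affine $\Z$-scheme $Y$ with function field $E$, and a dense open
$Y_0$ on which $\sigma$ defines an open immersion into $Y$. Search for an odd
prime power $Q$ and a point $z\in Y_0(\F_Q)$ which is periodic under $\sigma$,
of period $j$ say, with all its iterates in $Y_0$.

The search succeeds by a theorem of Hrushovski \cite{Var}: a dominant
self-correspondence of a geometrically irreducible variety over a finite field
meets the graph of every large power of Frobenius. Apply it, for large $p$, to a
power of $\sigma$ preserving a geometric component of $Y_{\F_p}$, restricted to
the open set where the intermediate iterates lie in $Y_0$.

Now $\sigma^j$ acts on the completed local ring of $Y_{\Z_Q}$ at $z$, whose
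fraction field contains $E$. By Lemma~\ref{lem:mink}, the order of $\sigma$ is
infinite or at most $jQ^{n^2+n}$.
\end{proof}

\subsection{The algorithm}

Compute $\kappa_0$ and run three searches in parallel.
\begin{enumerate}
\item Look for $r$ with $B(r)=B(r+1)$. If one is found, answer \emph{finite} and
compute $F$.
\item Look for $r\ge1$ with $|B(r)|>(2r)^{\kappa_0}$. If one is found, answer
\emph{infinite}.
\item Look for $r$, an embedding $\tau\colon M_r\to\Lb$ with
$\tau\circ o\in B(r)$, and a subfield $E\subset M_r$ on which $\tau$ induces an
automorphism of infinite order. If they are found, answer \emph{infinite}.
\end{enumerate}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:solv}]
The first two answers are correct by Lemma~\ref{lem:orbit} and
Theorem~\ref{thm:growth}. The third search is effective by
Lemma~\ref{lem:order}. Its answer is correct because $\tau$ extends to an element
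of $G$.

Suppose that the first two searches never stop. Then $\cO$ is an infinite,
connected, locally finite, vertex-transitive graph of polynomial growth. By
Trofimov's theorem \cite{Trof}, it has an $\Aut(\cO)$-invariant partition into
finite blocks, on which $\Aut(\cO)$ induces a finitely generated virtually
nilpotent group with finite stabilizers. Let $N$ be the kernel of $G$ on the
blocks. Then $G/N$ is infinite, finitely generated and virtually nilpotent, so
some $g\in G$ has infinite order modulo $N$. Its orbit $\langle g\rangle o$ is
infinite.

Put $E=M^N$, a $G$-stable field. The subgroup $U\cap N$ is closed of finite
index in $U$, so $E$ lies in some $M_r$. Since $N$ has finite orbits, $M$ is
algebraic over $E$. If a power of $g$ were trivial on $E$, then
$\langle g\rangle o$ would be finite. Hence the third search stops.

For Theorem~\ref{thm:solv}, answer \emph{no} if the second or third search stops,
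and test $G$ for solvability if the first one does.
\end{proof}

\begin{rem}\label{rem:corr}
The proofs use only that adjacency is symmetric, computable, of bounded valency
and invariant under $\Aut(\Lb)$, provided that $F$ is defined as $M^G$. Given a
variety $X$ with function field $L$ and finitely many generically finite
self-correspondences of $X$, call $v$ and $w$ adjacent when $(v,w)$ or $(w,v)$
is a generic point of one of them. The algorithm then decides whether the generic
class of the equivalence relation that they generate is finite.
\end{rem}

From now on, \textbf{we assume that $\cO$ is finite}. In
Sections~\ref{sec:height} and~\ref{sec:count}, the letter $c$ denotes constants
computable from $n$, and $C$ denotes constants computable from the input. Their
values may change from line to line. Computing them never requires knowing
whether $\cO$ is finite.

\section{Heights along the orbit}\label{sec:height}

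\subsection{An integral model}

Choose a transcendence basis $x=(x_1,\dots,x_n)$ of $L$ and put $D=[L:\Q(x)]$.
By inverting the denominators and discriminants of primitive elements, one
computes nonzero $\Delta_0,\Delta\in\Z[x]$ with $2\Delta_0\mid\Delta$, and a ring
$A$ with fraction field $L$, such that
\begin{itemize}
\item $A$ is finite \'etale over $\Z[x][1/\Delta_0]$;
\item for every edge $(v,w)$ of $\cO$, the ring generated by $v(A[1/\Delta])$
and $w(A)$ is finite \'etale over $v(A[1/\Delta])$.
\end{itemize}
By transitivity, it is enough to arrange the second condition for $v=o$.

For $0\ne f\in\Z[x]$, let $\deg f$ be the sum of its partial degrees, let
$\Mah(f)\ge1$ be its Mahler measure, and put $\mu(f)=\log\Mah(f)+\deg f$. Then
$\mu(fg)=\mu(f)+\mu(g)$. For $v\in\cO$, let $P_v\in\Z[x,T]$ be an irreducible
polynomial with $P_v(x,v(\Delta))=0$. We set
\[
  \delta_v=\deg_TP_v,\qquad f_v=P_v(x,0)\ne0 .
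\]

\begin{prop}\label{prop:height}
For $r\ge1$ and $v\in B(r)$, we have $\mu(f_v)\le Cr^c\delta_v$.
\end{prop}

\subsection{Arithmetic intersection numbers}

Let $\mathcal W$ be a normal projective $\Z$-model of $M$, with an action of $G$,
on which all the $v(x_i)$ and $v(\Delta)$ define morphisms to $\P^1_\Z$. One can
take the normalization in $M$ of the closure of the image of their product. Put
$k=n+1=\dim\mathcal W$. For one of these functions $\alpha$, let $H(\alpha)$ be
the pull-back of $\cO_{\P^1}(1)$ with its canonical (Weil) metric. Let
$\mathbf 1$ be the trivial bundle with constant norm $\exp(-1)$. These
arithmetic divisors are nef.

We divide all intersection numbers by $[M:\Q(x)]$. A product containing
$\mathbf 1$ is a geometric intersection number on $\mathcal W_\Q$. If
$\alpha_0,\dots,\alpha_n$ have transcendence degree $n$ and satisfy the
irreducible relation $P$ over $\Z$, then by \cite{Mail}
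\begin{equation}\label{eq:mahler}
  H(\alpha_0)\cdots H(\alpha_n)
  =\frac{[M:\Q(\alpha_0,\dots,\alpha_n)]}{[M:\Q(x)]}\,\log\Mah(P).
\end{equation}
The product is zero if the transcendence degree is smaller.

Write $a\ll b$ for $a\le cb$, and $H\preceq H'$ if $cH'-H$ is pseudo-effective.
We use three facts on nef arithmetic $\mathbb R$-divisors.
\begin{enumerate}
\item Their intersection numbers are nonnegative, and monotone for the
pseudo-effective order \cite[\S2]{Iko}.
\item The sequence $i\mapsto H^iH'^{\,k-i}$ is log-concave, and
$(H_1\cdots H_k)^k\ge\prod_iH_i^k$ \cite[\S2]{Iko}.
\item If $H'^{\,k}>0$ and $H\cdot H'^{\,k-1}\le\lambda H'^{\,k}$, then
$k\lambda H'-H$ is pseudo-effective. This is Yuan's arithmetic Siu inequality
\cite[Theorem~2.2]{Yuan}; see also \cite[Theorem~A]{Iko}.
\end{enumerate}
Define
\[
  H_v=\mathbf 1+H(v(\Delta))+\sum_iH(v(x_i)),\qquad H_*=\sum_{v\in\cO}H_v .
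\]
Then $H_v^k>0$, the group $G$ permutes the $H_v$, and it fixes $H_*$. For
$0\le j\le k$, put
\[
  \Phi_j(r)=\max\bigl\{H_{v_1}\cdots H_{v_j}\cdot H_*^{k-j}:
  v_1,\dots,v_j\in B(r)\bigr\}>0 .
\]
We have no bound on $H_*$, but it does not occur in $\Phi_k$.

\begin{lem}\label{lem:doubling}
For $0\le j\le k$ and all integers $r\ge1$, we have
$\Phi_j(2kr)\ll\Phi_j(jr)$.
\end{lem}

\begin{proof}
For $\rho\ge0$, let $J_\rho=H_{v_1}+\dots+H_{v_k}$, where $(v_i)$ realizes
$\Phi_k(\rho)$. For $v\in B(\rho)$ we have
$H_vJ_\rho^{k-1}\ll\Phi_k(\rho)\le J_\rho^k$, so $H_v\preceq J_\rho$ by (3).
Therefore
\begin{equation}\label{eq:compare}
  \Phi_i(\rho)\ll J_\rho^iH_*^{k-i}\ll\Phi_i(\rho)\qquad(0\le i\le k).
\end{equation}

We use induction on $j$, the case $j=0$ being trivial. Assume the lemma for some
$j<k$. Put $J=J_{jr}$, $J'=J_{(j+1)r}$, $a_i=J'^{\,i}H_*^{k-i}$ and
$t=a_{j+1}/a_j$. The sequence $a_it^{k-i}$ is log-concave and takes the same
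value $\omega$ at $i=j$ and $i=j+1$. So $\omega$ is its maximum, and
\[
  (J'+tH_*)^k\le2^k\omega .
\]
Let $P=J+tH_*$. Then $P\preceq J'+tH_*$. By the induction hypothesis and
\eqref{eq:compare},
\[
  P^k\ge t^{k-j}J^jH_*^{k-j}\gg t^{k-j}a_j=\omega .
\]
Hence $J'P^{k-1}\ll\omega\ll P^k$, and (3) gives $J'\preceq P$.

If $g\in G$ and $go\in B(r)$, then $gJ$ is a sum of $k$ divisors $H_v$ with
$v\in B((j+1)r)$. So $gP\preceq J'+tH_*\preceq P$. Every $v\in B(2kr)$ is the
image of $o$ under a product of $2k$ such elements, and $H_o\preceq P$. Thus
$H_v\preceq P$ for all $v\in B(2kr)$. It follows that
\[
  t^{k-j-1}\Phi_{j+1}(2kr)\ll P^k\ll\omega=t^{k-j-1}a_{j+1}
  \ll t^{k-j-1}\Phi_{j+1}((j+1)r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:height}]
Iterating the case $j=k$ of the lemma gives $\Phi_k(r)\ll r^c\Phi_k(k)$. An upper
bound for $\Phi_k(k)$ can be computed from \eqref{eq:mahler} and its geometric
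analogue, because the ratios of degrees involved do not change when $M$ is
replaced by $M_k$. Finally, $\Mah(f_v)\le\Mah(P_v)$ by Jensen's formula, and
\[
  \frac{\log\Mah(P_v)+\sum_i\deg_{x_i}P_v}{\delta_v}
  \le H(v(\Delta))\cdot\Bigl(\mathbf 1+\sum_iH(x_i)\Bigr)^n
  \le H_vH_o^n\le\Phi_k(r).\qedhere
\]
\end{proof}

\section{Counting the orbit at a small prime}\label{sec:count}

For a normal subgroup $N$ of $G$, let $U_N$ be the kernel of the action of $U$ on
the set of $N$-orbits in $\cO$. In particular $U_G=U$. This section proves the
following estimate.

\begin{prop}\label{prop:count}
Assume \textup{(Z)}. One can compute an integer $\kappa\ge1$ with the following
property. If $U_N$ has index $I$ in $U$ and exponent dividing $e$, then
\[
  |B(r)|\le(2rI)^{\kappa e}\qquad\text{for all }r\ge1 .
\]
For $N=G$, this holds without \textup{(Z)}.
\end{prop}

\subsection{Good paths}

Let $\nu\colon\Lb^*\to\Q$ be a valuation which is nonnegative on $\Z[x]$, with
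$\nu(\Q(x)^*)=\Z$ and $\nu(\Delta)=0$. Let $\mathfrak O\subset\Lb$ be the
valuation ring of its inertia field over $\Q(x)$. This ring is strictly
henselian, with value group $\Z$.

\begin{defi}
A path starting at $o$ is \emph{good} if $\nu(w(\Delta))=0$ for all its vertices
$w$. For each $v\in\cO$, fix a shortest path $\gamma_v$ from $o$ to $v$, and put
\[
  b_\nu(v)=D\sum_{w\in\gamma_v}\nu(f_w)/\delta_w .
\]
\end{defi}

\begin{lem}\label{lem:good}
If $v$ is the end of a good path, then $v(A[1/\Delta])\subset\mathfrak O$. For
any $v$, the proportion of $u\in U$ for which $u\gamma_v$ is not good is at most
$b_\nu(v)$.
\end{lem}

\begin{proof}
A subring of $\Lb$ that is finite \'etale over a subring of $\mathfrak O$ lies in
$\mathfrak O$. So $A[1/\Delta]\subset\mathfrak O$, and
$v(A[1/\Delta])\subset\mathfrak O$ implies $w(A)\subset\mathfrak O$ for every
neighbour $w$ of $v$. This proves the first claim. It also shows that the first
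vertex $w$ at which a path fails to be good satisfies $\nu(w(\Delta))\ge1$.

By Gauss's lemma, the roots $\alpha$ of $P_w$ satisfy
$\sum_\alpha\max(0,\nu(\alpha))\le\nu(f_w)$. As $u$ ranges over $U$, the element
$uw(\Delta)$ is equidistributed among the conjugates of $w(\Delta)$ over $L$, and
there are at least $\delta_w/D$ of these. So $\nu(uw(\Delta))\ge1$ for a
proportion at most $D\nu(f_w)/\delta_w$ of the $u$. Now sum over
$w\in\gamma_v$.
\end{proof}

\subsection{Residue discs}

\begin{lem}\label{lem:discs}
Let $\iota\colon\Lb\to\overline{\Q}_p$ be an embedding with
$\iota(x)\in\Z_p^n$ and $\iota(\Delta)\in\Z_p^*$, and let $\nu$ be the induced
valuation. Suppose that the mean of $b_\nu$ over $B(r)$ is at most $1/2$, and
that the residue field of $\Q_p\cdot\iota(M)$ is contained in $\F_Q$. Then
$|B(r)|\le2DQ^{n^2+2n}$.
\end{lem}

\begin{proof}
Since $U$ preserves $B(r)$, Lemma~\ref{lem:good} shows that at least half of the
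vertices of $B(r)$ are ends of good paths. Each such $v$ defines a point
$z_v=\iota\circ v\in X(\Z_Q)$, where $X=\operatorname{Spec}A[1/\Delta]$. These
points are distinct. As $|X(\F_Q)|\le DQ^n$, it is enough to show that at most
$Q^{n^2+n}$ of them have a given reduction.

Let $\Lambda_v\simeq\Z_Q[[t_1,\dots,t_n]]$ be the completed local ring of
$X_{\Z_Q}$ at the reduction of $z_v$. Its fraction field contains $L$. Let $v,w$
be consecutive vertices of a good path. The spectrum of the ring generated by
$v(A[1/\Delta])$ and $w(A[1/\Delta])$ has two \'etale maps to $X$, and $\iota$ is
a $\Z_Q$-point of it above $z_v$ and $z_w$. We obtain a $\Z_Q$-isomorphism
$\Lambda_v\simeq\Lambda_w$ that carries $z_v$ to $z_w$. It is the identity on
$F$, because $v$ and $w$ agree on $F$.

Composing such isomorphisms along good paths through $o$, we see that points
$z_v$ with the same reduction lie in one orbit of the group $\Pi$ of
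$\Z_Q$-automorphisms of $\Lambda_v$ which fix $F$. An element of $\Pi$ is
determined by its restriction to $L$, so $|\Pi|\le[L:F]<\infty$. The prime $p$
is odd since $2\mid\Delta$, and Lemma~\ref{lem:mink} applies.
\end{proof}

\subsection{Ramification of a quotient}

\begin{lem}\label{lem:ram}
Let $M'=M^{U_N}$ and $I=[M':L]$. There is a nonzero multiple $\Theta\in\Z[x]$ of
$\Delta$, with $\mu(\Theta)\le CI^3$, such that the integral closure $A'$ of
$\Z[x][1/\Theta]$ in $M'$ is finite \'etale over $\Z[x][1/\Theta]$.
\end{lem}

\begin{proof}
Consider the quotient graph of $\cO$ by $N$, and the pointwise stabilizers in $U$
of its balls about the image of $o$. By transitivity, once two consecutive
stabilizers are equal, they equal $U_N$. So for each nontrivial $u\in U/U_N$ we
can choose $v_u\in B(\log_2I)$ whose $N$-orbit is moved by $u$.

Let $\pi\nmid\Delta$ be a prime element of $\Z[x]$, possibly constant, which
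ramifies in $M'$. Choose an extension $\nu$ of $\operatorname{ord}_\pi$ whose
inertia group does not fix $M'$. This group fixes $L$, so one of its elements
induces a nontrivial $u\in U/U_N$. That element moves every vertex of
$U_Nv_u\subset Nv_u$, whereas it fixes the ends of good paths. So $u'\gamma_{v_u}$
is not good for any $u'\in U_N$, and Lemma~\ref{lem:good} gives
$b_\nu(v_u)\ge1/I$. Thus
\[
  1\le ID\sum_u\sum_{w\in\gamma_{v_u}}\operatorname{ord}_\pi(f_w)/\delta_w .
\]
Multiply by $\mu(\pi)$ and sum over these $\pi$. By
Proposition~\ref{prop:height},
$\sum_\pi\mu(\pi)\le CI^2(1+\log I)^c\le CI^3$. Take
$\Theta=\Delta\prod\pi$ and apply the purity of the branch locus.
\end{proof}

\subsection{Choice of the prime}\label{ssec:prime}

We use (Z) through the following standard consequence; compare \cite{FSW}.

\begin{lem}\label{lem:primes}
Assume \textup{(Z)}. Let $E$ be a number field of degree $m$ and discriminant
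$d_E$. If $y\ge c(\log|d_E|+m)^{2/\eta}$, then at least $y/(2m\log2y)$ primes
$p\in(y,2y]$ lie below a prime of $E$ of degree one.
\end{lem}

\begin{proof}
By (Z) and the functional equation, the nontrivial zeros of $\zeta_E$ have real
part in $[\eta,1-\eta]$. The explicit formula truncated at height $y$, and the
count of zeros in unit intervals \cite[Theorem~7.1 and Lemma~5.4]{LO}, give
\[
  |\psi_E(y)-y|\ll y^{1-\eta}(\log y)^2(\log|d_E|+m)
\]
for the Chebyshev function of $E$. Ideals whose norm is not prime contribute
$O(m\sqrt y\log y)$ to $\psi_E(2y)-\psi_E(y)$. Each $p\in(y,2y]$ contributes at
most $m\log2y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $\nu_p$ be the $p$-adic valuation. For $0\ne f\in\Z[x]$,
\begin{equation}\label{eq:int}
  \int_{\Z_p^n}\nu_p(f(\xi))\,d\xi
  \le\nu_p(\operatorname{content}f)+\frac{\deg f}{p-1}.
\end{equation}
In one variable, this follows by factoring $f$ into primitive linear forms over
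$\overline\Q_p$, each of which contributes at most $1/(p-1)$. The general case
follows by induction on the number of variables. The content of $f$ is at most
$\Mah(f)$. So, for an integer $y\ge3$, the sum of \eqref{eq:int} over the primes
$p\in(y,2y]$ is at most $\mu(f)$. Put
\[
  b_p(\xi)=\frac{D}{|B(r)|}\sum_{v\in B(r)}\ \sum_{w\in\gamma_v}
  \frac{\nu_p(f_w(\xi))}{\delta_w}.
\]
Proposition~\ref{prop:height} gives $\sum_{y<p\le2y}\int b_p\le Cr^c$.

Let $\Theta$ and $A'$ be as in Lemma~\ref{lem:ram}, and suppose that
$y\ge2\deg\Theta$. Choose $\xi$ uniformly in $\{1,\dots,2y\}^n$. Then, for each
$p\in(y,2y]$, choose $\xi_p$ uniformly in $\xi+p\Z_p^n$. The law of $\xi_p$ has
density at most $2^n$, and its coordinates are almost surely algebraically
independent over $\Q$. The probability that $\Theta(\xi)=0$ is at most $1/4$. By
Markov's inequality, we can therefore fix a choice with algebraically independent
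coordinates, with $\Theta(\xi)\ne0$, and with $b_p(\xi_p)\le1/2$ for all but
$Cr^c$ of the primes. Note that
\[
  \log|\Theta(\xi)|\le\mu(\Theta)\log4y\le CI^3\log4y .
\]
This also bounds the number of primes $p>y$ dividing $\Theta(\xi)$.

The fibre of $A'$ at $\xi$ is finite \'etale over $\Z[1/\Theta(\xi)]$. Let $E$ be
the fraction field of one of its components. It has degree $m\le DI$ and is
unramified outside $\Theta(\xi)$. Hensel's bound on the different gives
\[
  \log|d_E|\le m\sum_{\ell\mid\Theta(\xi)}\log(\ell m)\le CI^5\log4y .
\]
Take $y=C(rI)^c$ with large enough constants. By Lemma~\ref{lem:primes}, some
$p\in(y,2y]$ lies below a prime of $E$ of degree one, does not divide
$\Theta(\xi)$, and satisfies $b_p(\xi_p)\le1/2$.

The resulting homomorphism $A'\to\F_p$ lifts, by \'etaleness, to a homomorphism
$A'\to\Z_p$ sending $x$ to $\xi_p$. The lift is injective, so it extends to an
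embedding $\iota\colon\Lb\to\overline\Q_p$ with $\iota(M')\subset\Q_p$. The
Galois group of $\Q_p\cdot\iota(M)$ over $\Q_p$ is a subgroup of $U_N$, so its
residue degree divides $e$. Lemma~\ref{lem:discs} gives
$|B(r)|\le2D(2y)^{e(n^2+2n)}$, as required.

If $N=G$, we drop the condition on $E$. Chebyshev's estimate then provides $p$,
and we take any $\iota$ with $\iota(x)=\xi_p$. The residue degree now divides
$D!\,e$, and we conclude in the same way.
\end{proof}

\section{The exponent of the Galois group}\label{sec:exp}

This section and the appendix concern finite groups only. We call $(\Gamma,G)$ a
\emph{pair} if $\Gamma$ is a finite connected graph of valency at most $d$, on
which $G$ acts faithfully and vertex-transitively. Fixing the neighbours of one
vertex after another shows that a stabilizer $G_v$ has a subnormal series whose
factors are subgroups of $\operatorname{Sym}(d)$. So its composition factors have
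order dividing $d!$. Also, by connectedness, a family of subgroups $X_w\le G_w$
with $X_v\le X_w$ for all adjacent $v,w$ is trivial.

\begin{prop}\label{prop:exp}
Let $(\Gamma,G)$ be a pair with base vertex $o$ and stabilizer $U=G_o$. Suppose
that it satisfies the conclusion of Proposition~\ref{prop:count} for all $N$.
Then the exponent of $U$ is bounded by a computable function of $d$ and $\kappa$.
\end{prop}

\subsection{Normal quotients}\label{ssec:normal}

Let $(\Gamma,G)$ be a pair with more than one vertex, and fix a vertex $v$. For a
minimal normal subgroup $S$, let $K$ be the kernel of $G$ on the set of
$S$-orbits. Thus $K=SK_w$ for every vertex $w$. Choose $S$ so that $|K|$ is
minimal. The simple graph induced on the $S$-orbits forms a smaller pair with
$G/K$. We call this step a \emph{jump} if $K_v\ne1$.

At a jump, $K_v$ moves a neighbour of $v$, so two neighbours of $v$ lie in the
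same $S$-orbit. Hence the valency drops, and by transitivity
\begin{equation}\label{eq:short}
  \text{some $s\in S$ moves $v$ to a vertex at distance $1$ or $2$.}
\end{equation}
The bijection $S/S_v\to Sv$ is $G_v$-equivariant, where $G_v$ acts on $S/S_v$ by
conjugation. So $sS_v$ has at most $d^2$ conjugates under $G_v$.

\begin{lem}\label{lem:abelian}
If $S$ is abelian, the exponent of $K_v$ divides $(d^2)!\,d!$.
\end{lem}

\begin{proof}
We may assume that the step is a jump. The group $S$ is an elementary abelian
$\ell$-group, and $S_v$ is a $K$-submodule. The $(d^2)!$-th powers in $K$ act
trivially on the nonzero submodule of $S/S_v$ generated by $s$. By Clifford's
theorem, $S$ is a semisimple $K$-module whose constituents are conjugate under
$G$. So these powers centralize $S$. An element of $K$ centralizing $S$ acts on
each $S$-orbit as an element of $S$, so its order divides $\ell$. If it is
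nontrivial and fixes $v$, then $\ell\le d$.
\end{proof}

\begin{lem}\label{lem:power}
The exponent of $K_v$ is at most $(d!)^{1+\log_2|S_v|}$.
\end{lem}

\begin{proof}
Let $X_w^j$ be generated by the $(d!)^j$-th powers in $K_w$. Its image in $K/S$
does not depend on $w$, and $X_v^{j+1}\le X_w^j$ for adjacent $v,w$. Choose
$j\le\log_2|S_v|$ with $X_w^j\cap S=X_w^{j+1}\cap S$ for one, and hence every,
vertex $w$. For adjacent $v,w$, we get
\[
  X_v^{j+1}\le X_w^j\cap X_w^{j+1}S=X_w^{j+1}(X_w^j\cap S)=X_w^{j+1}.
\]
So $X_v^{j+1}=1$.
\end{proof}

\subsection{Nonabelian jumps}

Consider a jump with $S=T^a$, where $T$ is a nonabelian simple group. Put
$Z=C_G(S)$, and let $\beta$ be the common length of the orbits of $K$ on the $a$
simple factors.

\begin{lem}\label{lem:cent}
The exponent of $K\cap Z$ divides $d!$. If $|T|>d!$ or $\beta>d^4$, then $Z$ is
the kernel of $G$ on the set of $Z$-orbits.
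\end{lem}

\begin{proof}
Suppose that $K\cap Z$ contains a minimal normal subgroup $S'$ of $G$. By the
minimality of $|K|$, the groups $S$ and $S'$ have the same orbits. On each orbit
they induce commuting transitive groups. These are regular and isomorphic, and
each is the centralizer of the other. So $K\cap Z$ induces a power of $T$ on each
orbit. Moreover $T$ is a composition factor of $S'$, which is isomorphic to a
normal subgroup of the quotient $K/S$ of $K_v$. Hence $|T|$ divides $d!$.

If the kernel of $G$ on the $Z$-orbits is larger than $Z$, it contains $S$,
because $SZ/Z$ is the only minimal normal subgroup of $G/Z$. Then $G_v$ induces
every inner automorphism of $S$. So $|T|\le d!$, and $S_v$ is a product of
factors. Since $sS_v$ has at most $d^2$ conjugates, it has at most $2\log_2d$
nontrivial coordinates. The supports of its conjugates form a nonempty
$G_v$-invariant set of at most $2d^2\log_2d$ factors. Thus $\beta\le d^4$.
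\end{proof}

\begin{prop}\label{prop:jump}
Given a rational $\varepsilon\in(0,1/2)$, one can compute $E(d,\varepsilon)$ such
that, whenever the exponent of $K_v$ exceeds $E(d,\varepsilon)$, the group $S$ is
nonabelian, $|S|^\varepsilon\ge2$, and
\begin{enumerate}
\item[(a)] $Z$ is the kernel of $G$ on the set of $Z$-orbits;
\item[(b)] $[G_v:Z_v]\le|S|^\varepsilon$;
\item[(c)] the ball of radius $|S|^\varepsilon$ about $v$ has at least
$|S|^{1/2}$ vertices.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:abelian}, we may assume that $S$ is nonabelian. The group
$K/(K\cap Z)$ embeds in a power of $\Aut(T)\wr\operatorname{Sym}(\beta)$. By
Lemma~\ref{lem:cent}, we may therefore take $\max(|T|,\beta)$, and so $|S|$, as
large as we wish. This gives (a). Then $G/Z$ forms a pair with the graph of
$Z$-orbits, and Theorem~\ref{thm:small}(1) gives (b). In particular
$|Sv|\ge|S|^{1/2}$.

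It remains to bound the radius of $Sv$. Let $\Sigma_j$ be generated by the
elements of $S$ which move, by a distance at most $2$, some vertex within
distance $j$ of $v$. By \eqref{eq:short}, $\Sigma_0\ne1$. If
$\Sigma_j=\Sigma_{j+1}$, this group is normalized by all $g$ that move $v$ by at
most $1$. These generate $G$, so $\Sigma_j=S$. Hence $S$ is generated by elements
moving $v$ by at most $2\log_2|S|+2$.

Let $\diam$ denote the largest diameter of a connected Cayley graph of a group.
We use the following bounds, whose implied constants are absolute:
\begin{itemize}
\item $\diam(T^a)=O(a^3\diam(T)^2)$ \cite[Lemma~5.4]{BS2}, see also \cite{Dona};
\item $\log\diam(\operatorname{Alt}(m))=O(\sqrt{m\log m})$ \cite{BS1};
\item $\log\diam(T)=O(m(\log m)^2\log q)$ if $T$ is classical of dimension $m$
over $\F_q$ \cite{HMPQ}.
\end{itemize}
For large $|S|$, assertion (c) follows as soon as
$\diam(T)\le|S|^{\varepsilon/3}$. This inequality holds if $a\ge3/\varepsilon$,
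or if $T$ is alternating or classical with $m$ large in terms of $\varepsilon$.
In the remaining case $a$ is bounded and, by the classification, $T$ is of Lie
type and bounded rank. Then $|S_v|$ is bounded, by Theorem~\ref{thm:small}(2)
applied to $G/Z$. By Lemma~\ref{lem:power}, this case is excluded once
$E(d,\varepsilon)$ is large enough.
\end{proof}

\subsection{Proof of the growth bound}\label{ssec:end}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Repeat the step of Section~\ref{ssec:normal} until one vertex is left, taking for
$v$ the image of $o$. This gives normal subgroups $1=N_0<N_1<\dots<G$. The
quotient $(U\cap N_{i+1})/(U\cap N_i)$ is the group $K_v$ of step $i$. The
valency never increases, so there are at most $d$ jumps.

Put $E_0=1$ and define in turn
\[
  e_j=(E_j!\,d!)^d,\qquad \varepsilon_j=\frac1{4(d+2)\kappa e_j},\qquad
  E_{j+1}=E_j+E(d,\varepsilon_j).
\]
For some $j\le d$, no jump has a group $K_v$ with exponent in $(E_j,E_{j+1}]$.
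Call a jump \emph{large} if this exponent exceeds $E_{j+1}$. If there is no large
jump, the exponent of $U$ is at most $E_{d+1}^{\,d}$ and we are done.

Otherwise, let $\sigma$ be the largest value of $|S|$ among the large jumps. Let
$N$ be the intersection of the preimages in $G$ of their groups $Z$. By (a), we
have $U_N=U\cap N$. By (b), its index is $I\le\sigma^{d\varepsilon_j}$. At a
large jump, the corresponding factor of $U_N$ lies in $K\cap Z$, so its exponent
divides $d!$. At any other jump, it has exponent at most $E_j$. Hence the
exponent of $U_N$ divides $e_j$.

Balls of $\Gamma$ map onto balls of its quotients. With
$r=\lfloor\sigma^{\varepsilon_j}\rfloor$, assertion (c) and the hypothesis give
\[
  \sigma^{1/2}\le|B(r)|\le(2rI)^{\kappa e_j}
  \le\sigma^{(d+2)\varepsilon_j\kappa e_j}=\sigma^{1/4},
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
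Propositions~\ref{prop:count} and~\ref{prop:exp} give a computable bound $e$ for
the exponent of $U$. If $G$ is solvable, all jumps are abelian, and
Lemma~\ref{lem:abelian} gives such a bound directly. Apply
Proposition~\ref{prop:count} with $N=G$, and take $\kappa_0=\kappa e$.
\end{proof}

\appendix
\section{Stabilizers in products of simple groups}\label{app}

Let $(\Gamma,G)$ be a pair, and let $S=T^a$ be a nonabelian minimal normal
subgroup with $C_G(S)=1$. Let $K$ be a normal subgroup with $K=SK_v$, whose
orbits on the factors of $S$ have length $\beta$. Here $C(\cdot)$ denotes a
computable function of the parameters shown.

\begin{thm}\label{thm:small}
\leavevmode
\begin{enumerate}
\item If $\max(|T|,\beta)\ge C(d,\varepsilon)$, then
$|G_v|\le|S|^\varepsilon$.
\item If $T$ is of Lie type and rank $\rho$, then $|S_v|\le C(d,\rho)^a$.
\end{enumerate}
\end{thm}

All primes dividing $|G_v|$ are at most $d$, and a Sylow subgroup of
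$\operatorname{Sym}(m)$ has order at most $2^m$. Therefore
\begin{equation}\label{eq:perm}
  \text{a section of $G_v$ which embeds in $\operatorname{Sym}(m)$ has order at
  most $2^{dm}$.}
\end{equation}
For an edge $(v,w)$ and a normal subgroup $X$ of $G$, let $X_w^{[1]}$ be the
subgroup of $X_w$ fixing all neighbours of $w$. It is normal in $X_w$, and it has
index at most $d!$ in both $X_w$ and $X_v$.

\subsection{A submodularity lemma}

Let $\Omega$ be a finite disjoint union of finite vector spaces, or of finite
projective spaces, called its \emph{components}. A \emph{flat} is a choice of a
subspace in each component. Its dimension is the sum of the dimensions of the
underlying vector spaces. Suppose that $G$ acts on $\Omega$ by semilinear maps
between components.

The next argument is of Harder--Narasimhan type. It is close to the measuring
argument of \cite{CD}, and the comparison of minimizers is that of Topkis
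\cite{Top}.

\begin{lem}\label{lem:HN}
Let $X$ be normal in $G$, and let $R$ be $X_v$ or $O_\ell(X_v)$ for a prime
$\ell$. Suppose that
\begin{itemize}
\item the fixed set of each element of $R$ is a flat;
\item $R$ acts faithfully on each nonzero $G$-invariant flat;
\item the orbits of $G_v$ on the components have length at least $\gamma$;
\item the pointwise stabilizer of some nonzero flat $W_0$ satisfies
$\log[R:R_{(W_0)}]\le\lambda_0\dim W_0$.
\end{itemize}
Then $\log|R|\le(\lambda_0+C(d)/\gamma)\dim\Omega$.
\end{lem}

\begin{proof}
Let $R_w$ be the conjugate of $R$ attached to $w$. For a neighbour $w$ of $v$, we
have $R\cap X_w^{[1]}\le R_w$. So $Y=R\cap R_w$ has index at most $d!$ in $R$ and
in $R_w$.

For a subgroup $H$ of $R$ or $R_w$, and $\lambda>0$, put
\[
  h_H(W)=\log[H:H_{(W)}]-\lambda\dim W .
\]
We have $H_{(W+W')}=H_{(W)}\cap H_{(W')}$ and
$H_{(W\cap W')}\supset H_{(W)}H_{(W')}$. So $h_H$ is submodular, and it has a
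largest minimizer $W_H$. The difference
$h_R-h_Y=\log[R:Y]-\log[R_{(W)}:Y_{(W)}]$ is nondecreasing in $W$ and lies in
$[0,\log d!]$. Hence
\[
  h_Y(W_R+W_Y)-h_Y(W_Y)\le h_Y(W_R)-h_Y(W_R\cap W_Y)
  \le h_R(W_R)-h_R(W_R\cap W_Y)\le0,
\]
so $W_R\subset W_Y$.

As a function of $\lambda$, the quantity $\min h_R-\min h_Y$ lies in
$[0,\log d!]$ and has right derivative $\dim W_Y-\dim W_R$. Both flats are
invariant under $G_v\cap G_w$, so this derivative is $0$ or at least $\gamma/d$.
Thus $W_R=W_Y$ outside a set of values of $\lambda$ of measure at most
$d\log(d!)/\gamma$. The same holds for $R_w$ in place of $R$.

We can therefore choose $\lambda\in(\lambda_0,\lambda_0+3d^2\log(d!)/\gamma]$
with $W_R=W_{R_w}$ for all neighbours $w$. Then $W_R$ is $G$-invariant. Since
$h_R(W_R)\le h_R(W_0)<0$, it is nonzero, and $\log|R|<\lambda\dim W_R$.
\end{proof}

\subsection{Large simple groups}

We prove (2), and (1) when $|T|\ge C(d,\varepsilon)$. By \eqref{eq:perm},
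\[
  |G_v|\le|S_v|\cdot|\operatorname{Out}T|^a\cdot2^{da},
\]
and $|\operatorname{Out}T|=O(\log|T|)$. So for (1) it is enough to show that
$|S_v|\le|S|^{\varepsilon/2}$. If $T=\operatorname{Alt}(m)$, this follows from
$|S_v|\le2^{dma}$.

Let $T$ be of Lie type in characteristic $p$. Apart from finitely many groups,
which we may ignore, there is a subgroup $A_0\ge T$ of index at most $6$ in
$\Aut(T)$, and an embedding $A_0\le\mathrm{P\Gamma L}(V)$ with $V=\F_q^m$, such
that $T\le\mathrm{PSL}(V)$ is absolutely irreducible. Here $q$ is a power of $p$,
the module $V$ is the natural one if $T$ is classical, and $m\le248$ otherwise
\cite[Chapters~2 and~5]{KL}. Let $G_1$ consist of the elements of $G$ that
normalize the first factor of $S$ and act on it through $A_0$. Then
$a\le[G:G_1]\le6a$.

Apply Lemma~\ref{lem:HN} to $\Omega=G\times_{G_1}\P(V)$ and $R=O_p(S_v)$. This
group is unipotent on each component, so fixed sets are flats and we can take
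$\lambda_0=0$. The only nonzero invariant flat is $\Omega$. Hence
\begin{equation}\label{eq:Op}
  \log|O_p(S_v)|\le C(d)\,ma .
\end{equation}

\emph{Large $m$.} By Zenkov's theorem \cite{Zen}, in any finite group $O_p$ is an
intersection of three Sylow $p$-subgroups. So $[S_v:O_p(S_v)]$ is at most the cube
of the $p'$-part of $|S_v|$. For $\ell\ne p$, a Sylow $\ell$-subgroup of
$\mathrm{GL}_m(q)$ has order at most $q^{3m}$. With \eqref{eq:Op}, this gives
$|S_v|\le q^{C(d)ma}$. Since $|T|\ge q^{m^2/4}$ for large $m$, we get (1) when
$m\ge C(d,\varepsilon)$. For smaller $m$ and large $|T|$, (1) follows from (2).

\emph{Proof of \textup{(2)}.} Let $H\le\mathrm{SL}(V)$ be the preimage of the
group induced by $S_v$ on a component. Its nonabelian composition factors have
order at most $d!$. For $\ell\ne p$, its $\ell$-subgroups are monomial over
$\overline\F_q$, so its elementary abelian $\ell$-sections have rank at most
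$m+\log_2m!$. This bounds the socle of $H$ modulo its solvable radical, and so
the index of that radical. By Mal'cev's theorem \cite[Theorem~3.6]{Wehr}, $H$ has
a normal subgroup of index at most $C(d,m)$ which is triangularizable over
$\overline\F_q$.

Thus $S_v$ has a normal subgroup of index at most $C(d,m)^a$ which is
triangularizable on each component. Its Sylow $p$-subgroup is normal, and so lies
in $O_p(S_v)$. By \eqref{eq:Op}, a complement $Y$ to that Sylow subgroup has index
at most $C(d,m)^a$ in $S_v$. The group $Y$ is diagonalizable on each component.

Now let $\Omega'=G\times_{G_1}(\operatorname{End}(V)/\F_q)$. The group $Y$ fixes a
nonzero vector in each of its components. The group $S$ fixes none, since $T$ is
perfect and absolutely irreducible. As $S$ is the only minimal normal subgroup of
$G$, the group $G$ is faithful on every nonzero invariant flat.
Lemma~\ref{lem:HN} applies to $\Omega'$ and $R=S_v$, with $\lambda_0=C(d,m)$. It
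gives $\log|S_v|\le C(d,m)a$.

\subsection{Small simple groups}

It remains to prove (1) when $|T|\le C(d,\varepsilon)$ and $\beta$ is large. Below,
$C$ depends only on $d$ and $\varepsilon$.

\emph{Grouping the factors.} Let $b>2d$ be an integer, large in terms of $d$ and
$\varepsilon$, and suppose that $\beta>b$. Take a maximal chain of $G$-invariant
partitions of the set of factors, from the singletons to the $K$-orbits. Let
$\mathcal P$ be the last one with blocks of size at most $b$. Each block of the
next partition $\mathcal P'$ is a union of $k$ blocks of $\mathcal P$.

If $k\le b$, put $\mathcal B=\mathcal P'$. By \eqref{eq:perm}, the group $G_v$
induces on $\mathcal B$ a group of order at most $2^{da/b}$.

If $k>b$, put $\mathcal B=\mathcal P$. The stabilizer in $G$ of a block of
$\mathcal P'$ induces a primitive group of degree $k$. The stabilizer in $K$
induces a transitive normal subgroup of it, whose order has no prime factor above
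$d$. So the primitive group does not contain $\operatorname{Alt}(k)$, and its
order is less than $50k^{\sqrt k}$ by \cite{Mar}. Hence $G_v$ induces on
$\mathcal B$ a group of order at most $(50\cdot2^dk^{\sqrt k})^{a/k}$.

We fix $b$ so that both bounds are at most $2^{\varepsilon a}\le
|S|^{\varepsilon/2}$. Let $X$ be the kernel of $G$ on $\mathcal B$. It embeds in
$\prod_{J\in\mathcal B}\Aut(T^J)$, whose factors have order at most $C$. The
orbits of $G_v$ on $\mathcal B$ have length at least $\gamma=\beta/b^2$. It is
enough to prove that
\begin{equation}\label{eq:goal}
  \log|X_v|\le Ca/\beta .
\end{equation}

\emph{Normal $\ell$-subgroups.} For a factor $T_j$, let $V_j$ be the permutation
module over $\F_\ell$ on the set of isomorphisms $T\to T_j$, divided by its
$T_j$-fixed vectors. It is nonzero, and it has no nonzero $T_j$-fixed vector since
$T$ is perfect. Apply Lemma~\ref{lem:HN} to $R=O_\ell(X_v)$, with components
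$\bigoplus_{j\in J}V_j$ for $J\in\mathcal B$, and with $\lambda_0=0$. It gives
$\log|O_\ell(X_v)|\le Ca/\beta$.

\emph{Simple subnormal subgroups.} Let $\mathcal E_w$ be the set of nonabelian
simple subnormal subgroups of $X_w$. They generate their direct product. The
\emph{support} of a member is the set of $J\in\mathcal B$ on which it acts
nontrivially. Each $J$ lies in the support of at most $C$ members.

Let $(v,w)$ be an edge. A member of $\mathcal E_v$ contained in $X_w^{[1]}$
belongs to $\mathcal E_w$. The product of the other members acts faithfully on
$X_v/X_w^{[1]}$. So $\mathcal E_v\setminus\mathcal E_w$ has at most $C$ elements.
This set is invariant under $G_v\cap G_w$, so each of its members has support of
size at least $\gamma/C$. By connectedness, a member of $\mathcal E_v$ with smaller
support would belong to every $\mathcal E_w$ and fix every vertex, which is
impossible. Hence $|\mathcal E_v|\le Ca/\beta$.

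\emph{Conclusion.} Let $Y$ be generated by the groups $O_\ell(X_v)$ with
$\ell\le d$ and by the members of $\mathcal E_v$. We have shown that
$\log|Y|\le Ca/\beta$. Choose at most $\log_2|Y|$ blocks $J$ such that $Y$ embeds
in the product of the corresponding groups $\Aut(T^J)$. Since $Y$ contains every
minimal normal subgroup of $X_v$, the group $X_v$ embeds in the same product. This
proves \eqref{eq:goal}, and Theorem~\ref{thm:small}. \qed

\end{document}
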